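\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Imax}{I_{\max}}
\newcommand{\B}{\mathcal B}
\newcommand{\Leg}{\mathcal L}
\newcommand{\YD}{{}^{kG}_{kG}\mathcal{YD}}

\title[Powers of the coradical]{Powers of the coradical of a finite-dimensional Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
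Let $H$ be a finite-dimensional Hopf algebra with coradical $H_0$ and Jacobson radical $J$, and let $B(H)$ be the subalgebra generated by $H_0$. Xiong and Hu proved that $H=B(H)$ is equivalent to $H=H_0^3+J^2$, provided that $H_0$ maps onto $H/J$. We show that in characteristic zero, if $J$ is a Hopf ideal, then $B(H)+J^n=H_0^n+J^n$ for all $n$. This lowers the exponent $3$ to $2$, and it is optimal for every $n\geq2$. Under the surjectivity assumption alone, the exponent $3$ is optimal in every positive characteristic. Without that assumption, no fixed exponent suffices.

For any finite-dimensional lifting $A$ of a Nichols algebra over any finite group in characteristic zero, we also decide from the deformation parameters whether $A^*$ is generated by its coradical.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hopf algebra of finite dimension over a field $k$, with coradical $H_0$ and Jacobson radical $J$. The generalized lifting method of Andruskiewitsch and Cuadra \cite{AC} starts from the Hopf coradical $B(H)$, the subalgebra generated by $H_0$. One therefore needs to recognize the Hopf algebras with $H=B(H)$, a property denoted by (CG). For basic $H$, Andruskiewitsch and Angiono asked how (CG) can be read from the deformation parameters of the pointed Hopf algebra $H^*$ \cite[Question~1]{AA}.

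Both problems were taken up by Xiong and Hu \cite{XH}. Assuming that $H_0\to H/J$ is surjective, they showed that (CG) is equivalent to $H=H_0^3+J^2$, and that it implies $H=H_0^{3(\ell-1)}$ when $J^\ell=0$ and $\ell\ge2$ \cite[Theorem~3.6, Corollary~3.7]{XH}. In characteristic zero they verified the assumption whenever $H^*$ has the Chevalley property, which includes all split basic $H$. They left open whether products of two elements of the coradical suffice \cite[Example~3.3]{XH}. For abelian groups, they answered \cite[Question~1]{AA} for the liftings whose relations are deformed by elements of the group algebra \cite[Theorem~5.7, Section~6]{XH}. General liftings need not have this form; see \cite{AG} and \cite[Remark~5.9]{XH}.

In this paper, we first determine the optimal exponent when $\operatorname{char}k=0$ and $H^*$ has the Chevalley property. Our main result, Theorem~\ref{thm:main}, states that
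\[
B(H)+J^n=H_0^n+J^n\qquad\text{for all }n\geq1.
\]
Hence (CG) is equivalent to $H=H_0^2+J^2$, and the bound $3(\ell-1)$ drops to $\ell$. The proof uses the normalized regular character of $H^*$. This idempotent was studied for the same class of Hopf algebras by Koppen, Meir and Schweigert \cite{KMS}, and the corresponding trace form appears in \cite[Section~4]{XH}.

Three families of examples show the limits of such a statement. For no $n\geq2$ can $H_0^n$ be replaced by $H_0^{n-1}$ (Proposition~\ref{prop:sharp}). If surjectivity is dropped, no exponent works for all $H$, even in characteristic zero (Proposition~\ref{prop:twist}). In every positive characteristic there is a Hopf algebra that satisfies the surjectivity assumption and needs the exponent $3$ (Proposition~\ref{prop:charp}). Thus the question in \cite[Example~3.3]{XH} has a negative answer in general. The intermediate cases that we do not decide are listed in Remark~\ref{rem:open}.

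The same idempotent shows that, for a Hopf algebra with the Chevalley property in characteristic zero, every Hopf ideal meeting the coradical trivially is nilpotent (Theorem~\ref{thm:nil}). From this we answer \cite[Question~1]{AA} for all finite-dimensional liftings of Nichols algebras over finite groups, with no condition on the deformed relations; see Theorem~\ref{thm:param}. By Angiono's theorem \cite{An}, this covers all finite-dimensional pointed Hopf algebras with abelian coradical. According to the Andruskiewitsch--Schneider conjecture it covers those with nonabelian coradical as well. A proof of that conjecture is proposed in \cite{X}; we do not use it.

The paper is arranged in the following way. Section~\ref{sec:prelim} collects the facts we need on the regular character. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:examples} contains the examples. Section~\ref{sec:param} treats liftings.

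\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

The field $k$ is algebraically closed of characteristic zero, except where we say otherwise. Throughout, $H$ is a finite-dimensional Hopf algebra, $J=J(H)$ and $A=H^*$. The coradical filtration of $A$ is $A_n=(J^{n+1})^\perp$. For a subspace $U$, the span of the products of $r$ elements of $U$ is $U^r$. For a tensor $t\in Y\otimes Z$, put
\[
\Leg(t)=\{(\id\otimes\zeta)(t):\zeta\in Z^*\}\subseteq Y.
\]
We use Sweedler notation, with $m_{(-1)}\otimes m_{(0)}$ for left coactions and $m_{(0)}\otimes m_{(1)}$ for right coactions.

The space $H_0$ is spanned by the matrix coefficients of the simple $A$-modules. Hence $I_r(A):=(H_0^r)^\perp$ is the common annihilator of all tensor products of $r$ simple $A$-modules. The largest Hopf ideal of $A$ contained in $J(A)$ is
\[
\Imax(A)=B(H)^\perp=\bigcap_r I_r(A);
\]
see \cite[Lemma~3.11]{XH}. So $H$ satisfies (CG) if and only if $\Imax(A)=0$.

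As in \cite{XH}, we say that $A$ has the Chevalley property if $A_0$ is a Hopf subalgebra. Equivalently, $J$ is a Hopf ideal of $H$. By the Larson--Radford theorem \cite[Theorem~16.1.2]{Ra}, $A_0$ and $H/J$ are then semisimple and cosemisimple, and their antipodes are involutive.

\subsection{The regular character}

Write $\chi_Y\in H$ for the character of a finite-dimensional $A$-module $Y$, and set
\[
e=\frac{1}{\dim A}\,\chi_A\in H.
\]
The following facts are known; compare \cite[Section~3]{KMS} and \cite[Section~4]{XH}.

\begin{lemma}\label{lem:e}
\begin{enumerate}
\item $e\chi_Y=\chi_Ye=(\dim Y)e$ for every $Y$. In particular, $e^2=e$.
\item $e$ is cocommutative and $(S\otimes S)\Delta(e)=\Delta(e)$.
\item $\Leg(\Delta(e))=H_0$.
\item If $K\subseteq A$ is a semisimple Hopf subalgebra, then $e|_K$ is the normalized integral of $K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $A\otimes Y$ and $Y\otimes A$ are free of rank $\dim Y$, which gives (1). Characters are cocommutative. The dual of the regular module is free of rank one, so $S(e)=e$, and (2) follows. In characteristic zero the form $(a,b)\mapsto e(ab)$ has radical $J(A)=H_0^\perp$, which is (3). By the Nichols--Zoeller theorem, $A$ is free over $K$. Hence $e|_K$ is the normalized regular character of $K$, and this is the normalized integral of $K^*$.
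\end{proof}

\section{The Hopf coradical}\label{sec:main}

In this section $A=H^*$ has the Chevalley property.

\subsection{The coradical modulo the square of the radical}

Put
\[
Q=H/J,\qquad \overline H=H/J^2,\qquad M=J/J^2.
\]
Let $\pi:H\to Q$ be the quotient map, and denote images in $\overline H$ by a bar. By Lemma~\ref{lem:e}, $\Lambda=\pi(e)$ is the normalized integral of $Q$. Both $H$ and $\overline H$ are $Q$-bicomodule algebras through $\pi$.

The space $M$ is the degree one component of the graded Hopf algebra $\gr_JH=\bigoplus_iJ^i/J^{i+1}$. There $\Delta(m)=m_{(-1)}\otimes m_{(0)}+m_{(0)}\otimes m_{(1)}$, so the antipode axiom gives
\begin{equation}\label{eq:antipode}
S(m)=-S(m_{(-1)})\,m_{(0)}\,S(m_{(1)}),\qquad m\in M.
\end{equation}

The existence of a section in the next lemma is a special case of the splitting results of Ardizzoni, Menini and \c Stefan \cite{AMS}. What we need in addition is its value at $\Lambda$.

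\begin{lemma}\label{lem:section}
The projection $\overline H\to Q$ has a section $s$ that is a map of algebras and of $Q$-bicomodules. Any such section satisfies $s(\Lambda)=\bar e$.
\end{lemma}

\begin{proof}
Since $Q$ is cosemisimple, there is a bicolinear section $\sigma$. Then $\alpha(a,b)=\sigma(a)\sigma(b)-\sigma(ab)$ is a bicolinear Hochschild $2$-cocycle with values in $M$. The element $\Lambda_{(1)}\otimes S(\Lambda_{(2)})$ is a separability element of $Q$, so
\[
s(a)=\sigma(a)-\Lambda_{(1)}\,\alpha(S(\Lambda_{(2)}),a)
\]
is an algebra section. The separability element is coinvariant for both diagonal coactions, because $\Lambda$ is cocommutative and $S^2=\id$ on $Q$. Hence $s$ is bicolinear.

Now let $s$ be any such section and put $m=\bar e-s(\Lambda)\in M$. As $e$ and $\Lambda$ are cocommutative,
\[
m_{(0)}\otimes m_{(1)}=m_{(0)}\otimes m_{(-1)}.
\]
The element $w=S(m_{(-1)})m_{(0)}$ is left coinvariant. Its right coaction is
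\[
S(m_{(-1)})m_{(0)}\otimes S(m_{(-2)})m_{(1)}
=S(m_{(-1)})m_{(0)}\otimes S(m_{(-2)})m_{(-3)}=w\otimes1.
\]
So $w$ is primitive in $\gr_JH$. A finite-dimensional Hopf algebra in characteristic zero has no nonzero primitive element, and therefore $\Lambda m=\Lambda w=0$. The symmetric argument with $m_{(0)}S(m_{(1)})$ gives $m\Lambda=0$. Finally, $\bar e$ and $s(\Lambda)$ are idempotents and $M^2=0$ in $\overline H$. Hence $m=\Lambda m+m\Lambda=0$.
\end{proof}

We identify $Q$ with $s(Q)$, so that $\overline H=Q\oplus M$. Since $\Leg(\Delta(\Lambda))=Q$ and $s$ is right colinear, Lemma~\ref{lem:section} gives
\[
Q=\Leg\bigl(\overline{e_{(1)}}\otimes\pi(e_{(2)})\bigr).
\]
By Lemma~\ref{lem:e}(2) and (3), this subspace of $\overline H$ is stable under $S$ and contained in $\overline{H_0}$. Thus
\begin{equation}\label{eq:C}
\overline{H_0}=Q\oplus N,\qquad\text{where }N=\overline{H_0\cap J}\subseteq M.
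\end{equation}
The next proposition is the key step.

\begin{proposition}\label{prop:key}
We have $QN=QNQ=NQ$. Consequently, $\overline{B(H)}=Q\oplus QN$.
\end{proposition}

\begin{proof}
Write the idempotent $\overline{e_{(1)}}\otimes e_{(2)}$ of $\overline H\otimes H$ as $f+t$, with $f\in Q\otimes H$ and $t\in M\otimes H$. Then
\begin{equation}\label{eq:idem}
f^2=f,\qquad t=ft+tf.
\end{equation}
By Lemma~\ref{lem:e}(3) and \eqref{eq:C}, $\Leg(t)=N$. Put $X=\Leg(tf)\subseteq M$.

We first show that $XQ\subseteq X$. Note that $(\id\otimes\pi)(f)=\Delta(\Lambda)$, and that
\[
\Delta(\Lambda)(q\otimes1)=\Delta(\Lambda)(1\otimes S(q)),\qquad q\in Q.
\]
If $\pi(h)=S(q)$, it follows that $f(q\otimes1-1\otimes h)$ lies in $Q\otimes J$. Since $f^2=f$, it lies in $f(Q\otimes J)$. So the right $H$-module $Y=f(Q\otimes H)$ satisfies $Y=f(1\otimes H)+YJ$, and Nakayama's lemma gives $Y=f(1\otimes H)$. Hence for each $q\in Q$ there is $h'\in H$ with
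\[
tf(q\otimes1)=tf(1\otimes h').
\]
Applying $\Leg$ yields $Xq\subseteq X$.

Next, $X$ is a subbicomodule of $M$. Indeed, consider the elements $\sum x\otimes h$ of $\overline H\otimes H$ such that
\begin{align*}
\sum x_{(0)}\otimes x_{(1)}\otimes h&=\sum x\otimes\pi(h_{(1)})\otimes h_{(2)},\\
\sum x_{(0)}\otimes x_{(-1)}\otimes h&=\sum x\otimes\pi(h_{(2)})\otimes h_{(1)}.
\end{align*}
They form a subalgebra. It contains $f+t$ because $e$ is cocommutative, and it contains $f$ and $t$ because $Q\oplus M$ is a direct sum of bicomodules. So it contains $tf$, and the two identities show that $X$ is stable under both coactions. By \eqref{eq:antipode},
\[
S(X)\subseteq QXQ=QX.
\]

The anti-automorphism $S\otimes S$ of $\overline H\otimes H$ fixes $f+t$ and preserves both $Q\otimes H$ and $M\otimes H$. It therefore fixes $f$ and $t$, and sends $tf$ to $ft$. Thus $\Leg(ft)=S(X)\subseteq QX$. Now \eqref{eq:idem} gives
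\[
N\subseteq\Leg(ft)+\Leg(tf)\subseteq QX,\qquad X=\Leg(t-ft)\subseteq QN.
\]
Hence $QN=QX$ is a right $Q$-module, that is, $QN=QNQ$. Since $S(N)=N$, applying $S$ gives $NQ=QNQ$. The last assertion follows from \eqref{eq:C} and $M^2=0$.
\end{proof}

\subsection{Generation by the coradical}

\begin{theorem}\label{thm:main}
Let $H$ be a finite-dimensional Hopf algebra over any field of characteristic zero, and suppose that $H^*$ has the Chevalley property. Then
\[
B(H)+J^n=H_0^n+J^n\qquad\text{for all }n\geq1.
\]
In particular, $B(H)=H_0^\ell$ if $J^\ell=0$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $H=B(H)$;
\item[(ii)] $H=H_0^2+J^2$;
\item[(iii)] $H_0\cap J$ generates $J$ as a left ideal.
\end{itemize}
\end{theorem}

\begin{proof}
In characteristic zero, radicals and coradicals commute with field extensions. So we may assume that $k$ is algebraically closed.

Suppose first that $H=B(H)$. Proposition~\ref{prop:key} gives $M=QN=NQ$. The algebra $\gr_JH$ is generated by $Q$ and $M$, so its component of degree $i\geq1$ is $(QN)^i=QN^i$. Together with $H=H_0+J$, this gives
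\[
J^i\subseteq H_0^{i+1}+J^{i+1},\qquad i\geq0.
\]
Since $1\in H_0$, these inclusions for $0\le i<n$ yield $H=H_0^n+J^n$.

In general, $B=B(H)$ is a Hopf subalgebra with coradical $H_0$. The Hopf algebra map $B\to Q$ is surjective and has nilpotent kernel, so $J(B)=B\cap J$ is a Hopf ideal. The first case, applied to $B$, gives $B=H_0^n+(B\cap J)^n$. This proves the formula.

A subalgebra that maps onto $H/J^2$ equals $H$, because $J$ is nilpotent. Hence (i) is equivalent to $H=B(H)+J^2$, which is (ii) by the case $n=2$. By Proposition~\ref{prop:key} it is also equivalent to $M=QN$, which is (iii) by Nakayama's lemma.
\end{proof}

\subsection{Nilpotent Hopf ideals}

\begin{theorem}\label{thm:nil}
A Hopf ideal $I$ of $A$ is contained in $J(A)$ if and only if $I\cap A_0=0$. Thus $B(H)$ is the smallest Hopf subalgebra of $H$ that maps onto $H/J$.
\end{theorem}

\begin{proof}
Since $A_0$ is semisimple, $J(A)\cap A_0=0$. Conversely, suppose that $I\cap A_0=0$. Let $e'\in I^\perp=(A/I)^*$ be the normalized regular character of $A/I$. It is an idempotent, and it is a multiple of the character of the $A$-module $A/I$. By Lemma~\ref{lem:e}(1), $ee'=e'e=e$, so $e'-e$ is an idempotent.

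Now $A_0$ is a Hopf subalgebra of both $A$ and $A/I$. By Lemma~\ref{lem:e}(4), $e'-e$ belongs to $A_0^\perp=J$. Hence $e=e'\in I^\perp$. Lemma~\ref{lem:e}(3) then gives $H_0\subseteq I^\perp$, that is, $I\subseteq J(A)$. The second assertion follows by taking annihilators.
\end{proof}

\section{Optimality of the exponents}\label{sec:examples}

\subsection{Characteristic zero}

Fix $n\geq1$, and let
\[
\Gamma=\langle h\rangle\times\langle c_1\rangle\times\cdots\times\langle c_n\rangle\cong C_4\times C_2^n,\qquad u=h^2,\qquad g_i=uc_i.
\]
Let $\chi$ be a character of $\Gamma$ with $\chi(h)^2=-1$ and $\chi(c_i)=1$. Let $P$ be the Hopf algebra generated by $\Gamma$ and $x_1,\ldots,x_n,z$, with relations
\begin{gather*}
\gamma x_i\gamma^{-1}=\chi(\gamma)x_i,\qquad \gamma z\gamma^{-1}=\chi(\gamma)^{-1}z\qquad(\gamma\in\Gamma),\\
x_ix_j+x_jx_i=0,\qquad z^2=0,\qquad x_iz+zx_i=1-c_i\qquad(1\le i,j\le n),
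\end{gather*}
and with $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$ and $\Delta(z)=z\otimes1+u\otimes z$.

This is a lifting of a quantum linear space \cite{AS}. It has the basis $x_Rz^\delta\gamma$, where $x_R$ is the ordered product over $R\subseteq\{1,\ldots,n\}$, $\delta\in\{0,1\}$ and $\gamma\in\Gamma$. The generators have distinct Yetter--Drinfeld types, and each occurs in a nontrivial linking relation. So $\Imax(P)=0$ by \cite[Corollary~6.6]{XH}, or by Corollary~\ref{cor:abelian} below. Put
\[
w=x_1\cdots x_n\prod_{i=1}^n(1+c_i)\neq0.
\]

\begin{lemma}\label{lem:w}
The element $w$ belongs to $I_n(P)$.
\end{lemma}

\begin{proof}
Let $L$ be a simple $P$-module, on which the central elements $c_i$ act by scalars $\xi(c_i)$. Suppose that $\sum_it_i(1-\xi(c_i))=0$. Then $x=\sum_it_ix_i$ has square zero, and on $L$ it commutes with every generator up to a nonzero scalar. Its kernel is thus a nonzero submodule, so $xL=0$. Consequently each $x_i$ acts as $(1-\xi(c_i))\psi$, for a single operator $\psi$ with $\psi^2=0$ and $u\psi=-\psi u$.

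Take simple modules $L_1,\ldots,L_n$ with data $(\xi_j,\psi_j)$. Put $\eta_0=1$ and $\eta_j=\xi_1\cdots\xi_j$. On $L_1\otimes\cdots\otimes L_n$, the element $x_i$ acts as
\[
\sum_{j=1}^n\bigl(\eta_{j-1}(c_i)-\eta_j(c_i)\bigr)\Psi_j,
\qquad \Psi_j=u^{\otimes(j-1)}\otimes\psi_j\otimes1^{\otimes(n-j)}.
\]
The $\Psi_j$ anticommute and have square zero. If $\eta_n\neq1$, then $\prod_i(1+c_i)$ acts as zero. If $\eta_n=1$, the coefficients above sum to zero. All $x_i$ then act in the span of the $n-1$ differences $\Psi_j-\Psi_{j+1}$, so $x_1\cdots x_n$ acts as zero.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $n\geq1$ there is a basic Hopf algebra $H$ with $H=B(H)$ and $H\neq H_0^n+J^{n+1}$.
\end{proposition}

\begin{proof}
Take $H=P^*$. The element $w$ lies in $P_n=(J^{n+1})^\perp$, and it lies in $(H_0^n)^\perp$ by Lemma~\ref{lem:w}.
\end{proof}

We now move a multiple of $w$ into the coradical by an exponential twist, of the kind used in \cite{AEG}.

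\begin{proposition}\label{prop:twist}
For every $n\geq1$ there is a finite-dimensional Hopf algebra $H$ with $H=B(H)$ and $H\neq H_0^n+J$.
\end{proposition}

\begin{proof}
Let $\Gamma'=\langle u,c_1,\ldots,c_n\rangle$, and let $K$ be the Hopf subalgebra of $P$ generated by $\Gamma'$ and the $x_i$. Put $a_i=x_ig_i$ and $\omega=\sum_ia_i\otimes x_i$. Each $a_i$ commutes with all $x_j$ and anticommutes with all $a_j$ and $g_j$. It follows that $\omega$ commutes with $\Delta(K)$. Since $\Delta(a_i)=a_i\otimes g_i+1\otimes a_i$, we also have
\[
\omega\otimes1+(\Delta\otimes\id)(\omega)=1\otimes\omega+(\id\otimes\Delta)(\omega).
\]
Hence $F=\exp\omega$ is a Drinfeld twist.

Let $A$ be the algebra $P$ with the coproduct $\Delta^F=F\Delta(-)F^{-1}$, and let $H=A^*$. Twisting does not change tensor products of modules up to isomorphism. So $I_r(A)=I_r(P)$ for all $r$. In particular, $H=B(H)$ and $wh\in I_n(A)$. It remains to prove that $wh\in A_0=J^\perp$.

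The element $h\otimes h$ anticommutes with $\omega$. Thus, for $b\in K$,
\[
\Delta^F(bh)=\Delta(b)\exp(2\omega)(h\otimes h),\qquad
\exp(2\omega)=\sum_R2^{|R|}a_R\otimes x_R.
\]
So $Kh$ is a subcoalgebra of $A$. We compute its character as a right comodule, in the basis $x_Z\gamma h$ with $Z\subseteq\{1,\ldots,n\}$ and $\gamma\in\Gamma'$. Up to scalars, the terms of $\Delta^F(x_Z\gamma h)$ are
\[
x_{Z\setminus R'}\,g_{R'}\gamma\,a_R\,h\otimes x_{R'}\gamma\,x_R\,h,\qquad R'\subseteq Z.
\]
The first factor involves $x_Z$ only if $R=R'$, and then the second factor vanishes unless $R=\varnothing$. So the diagonal coefficient is $\gamma h$, and the character is $2^n\sum_{\gamma\in\Gamma'}\gamma h$.

A character is the sum of the characters of the composition factors, so it lies in $A_0$. In
\[
\Delta^F\Bigl(\sum_{\gamma\in\Gamma'}\gamma h\Bigr)=\sum_{\gamma,R}2^{|R|}\,\gamma a_Rh\otimes\gamma x_Rh
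\]
the second factors are linearly independent. Therefore $\gamma a_1\cdots a_nh\in A_0$ for all $\gamma\in\Gamma'$. The element $wh$ is a linear combination of these.
\end{proof}

\subsection{Positive characteristic}

\begin{proposition}\label{prop:charp}
Let $k$ be algebraically closed of characteristic $p>0$. There is a finite-dimensional commutative Hopf algebra $H$ over $k$ such that $H_0\to H/J$ is surjective and $H=B(H)$, but $H\neq H_0^2+J^2$.
\end{proposition}

\begin{proof}
Let $\mathbf G\subseteq\mathrm{SL}_2$ be the preimage, under the Frobenius morphism, of the upper unitriangular subgroup of $\mathrm{SL}_2(\mathbb F_p)$. Its coordinate ring is
\[
H=k[a,b,c,d]/(ad-bc-1,\ a^p-1,\ d^p-1,\ c^p,\ (b^p-b)^p),
\]
and $H/J=k[b]/(b^p-b)$. The Frobenius kernel $\mathbf G_1$ of $\mathrm{SL}_2$ is normal in $\mathbf G$, with quotient $C_p$. The simple $\mathbf G_1$-modules are the symmetric powers $L_i=\operatorname{Sym}^i(k^2)$, $0\leq i<p$ \cite[II.2.16, II.3.15]{Ja}.

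If $L$ is a simple $\mathbf G$-module, then $\Hom_{\mathbf G_1}(L_i,L)\neq0$ for some $i$. The $p$-group $C_p$ fixes a nonzero vector of this space, so $L\cong L_i$. Thus $H_0$ is spanned by the matrix coefficients of $L_0,\ldots,L_{p-1}$. These are polynomials of degree at most $p-1$, and they include $a,b,c,d$ and $1,b,\ldots,b^{p-1}$. So $H_0$ generates $H$ and maps onto $H/J$.

Setting $a=d=1$ and $c=0$ defines a surjection $H\to k[b]/((b^p-b)^2)$ that kills $J^2$. Its target has dimension $2p$. The image of $H_0^2$ consists of polynomials of degree at most $2p-2$, so it is a proper subspace.
\end{proof}

\begin{remark}\label{rem:open}
In Proposition~\ref{prop:charp}, $H$ is basic, so Theorem~\ref{thm:main} does not extend to any positive characteristic. Two cases of \cite[Theorem~3.6]{XH} lie between these results. We do not know whether the exponent $2$ suffices for basic $H$ in characteristic $p\nmid|G(H^*)|$. Nor do we know whether it suffices in characteristic zero when $H_0\to H/J$ is surjective but $J$ is not a Hopf ideal.
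\end{remark}

\section{Parameter criteria for arbitrary liftings}\label{sec:param}

Let $G$ be a finite group, and let $A$ be a finite-dimensional pointed Hopf algebra with $\gr A\cong\B(V)\#kG$. Here $V\in\YD$, and $\B(V)=T(V)/\mathcal J$ is its Nichols algebra. The results of Section~\ref{sec:main} apply to $H=A^*$.

\subsection{Generators and deformation parameters}

The decomposition $\overline H=Q\oplus M$ dualizes to $A_1=kG\oplus D$, where $D$ is the annihilator of $Q$. The space $D$ is a $kG$-subbimodule, and $\Delta(D)\subseteq kG\otimes D+D\otimes kG$. We identify it with the Hopf bimodule $A_1/A_0=V\#kG$. Then $V_g$ consists of elements with $\Delta(v)=v\otimes1+g\otimes v$, and $G$ acts on $V$ by conjugation. Set
\[
U_0=J(A)\cap V.
\]

\begin{lemma}\label{lem:first}
The space $U_0$ is a Yetter--Drinfeld submodule of $V$, and $\Imax(A)\cap A_1=U_0\#kG$.
\end{lemma}

\begin{proof}
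Put $I=\Imax(A)$. Since $Q\subseteq\overline{H_0}$, we have $J(A)\cap A_1\subseteq D$. So $I\cap A_1$ is a coideal of $A_1$ and a $kG$-subbimodule contained in $D$. It is therefore a Hopf subbimodule of $D$. Hence $I\cap V$ is a Yetter--Drinfeld submodule and $I\cap A_1=(I\cap V)\#kG$.

Let $v\in U_0$. It vanishes on $\overline{H_0}=Q\oplus N$. Since $\Delta(v)\in v\otimes1+kG\otimes V$ and $kG$ vanishes on $M$, it also vanishes on $NQ$. By Proposition~\ref{prop:key}, $v\in B(H)^\perp=I$. Thus $U_0=I\cap V$.
\end{proof}

Let $T=T(V)\#kG$, and let $T_{\leq n}$ be its part of degree at most $n$. The inclusions of $V$ and $G$ define a surjective Hopf algebra map $\phi:T\to A$. The associated graded map is the projection onto $\B(V)\#kG$.

The group $\mathcal G=\Aut_{\YD}(V)$ is a product of general linear groups, and it preserves $\mathcal J$. By complete reducibility, we may choose graded $\mathcal G$-stable Yetter--Drinfeld submodules $\mathcal S$ and $W$ of $T(V)$ such that
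\[
T(V)=\mathcal S\oplus\mathcal J,\qquad \mathcal J=(W).
\]
Then $\phi$ maps $(\mathcal S\#kG)\cap T_{\le n}$ bijectively onto $A_n$ for every $n$. For $r\in T$, let $\kappa(r)\in\mathcal S\#kG$ be its normal form, defined by $\phi(\kappa(r))=\phi(r)$. The map $\kappa$ commutes with conjugation by $G$ and lowers the degree on $\mathcal J$, and
\[
A=T/(r-\kappa(r):r\in W).
\]
For $r\in W$, let $\lambda(r)\in k$ be the coefficient of $1$ in $\kappa(r)$, and let $\beta(r)\in V$ be the component of $\kappa(r)$ in $V\#1$. These are the only deformation parameters that matter.

\subsection{The criterion}

In \cite[Theorem~5.7]{XH} it is assumed that $G$ is abelian and $\kappa(W)\subseteq kG$. We remove both assumptions. The auxiliary grading below is taken from that proof, and the last step follows \cite[Lemma~5.3]{XH}.

\begin{theorem}\label{thm:param}
The space $U_0$ is the largest Yetter--Drinfeld submodule $U$ of $V$ such that
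\begin{equation}\label{eq:cond}
\lambda(W\cap(U))=0\quad\text{and}\quad\beta(W\cap(U))\subseteq U,
\end{equation}
where $(U)$ is the ideal of $T(V)$ generated by $U$. Moreover, $U_0$ generates the ideal $\Imax(A)$. Hence $A^*$ satisfies (CG) if and only if no nonzero $U$ satisfies \eqref{eq:cond}.
\end{theorem}

\begin{proof}
Given a submodule $U$, write $V=U\oplus U'$ in $\YD$. Give $U$ weight one, and give $U'$ and $G$ weight zero. This Hopf algebra grading of $T$ comes from a one-parameter subgroup of $\mathcal G$, so $\mathcal S$, $\mathcal J$ and $W$ are graded by weight. The part $T^+$ of positive weight is the Hopf ideal generated by $U$.

Let $A^0$ and $A^+$ be the images under $\phi$ of the parts of $\mathcal S\#kG$ of weight zero and of positive weight. Then $A=A^0\oplus A^+$. The projection $\rho:A\to A^0$ preserves the coradical filtration, and $\gr\rho$ is the projection of $\gr A$ onto its Hopf subalgebra $\B(U')\#kG$.

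Suppose that $U$ satisfies \eqref{eq:cond}. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\phi(T^+\cap T_{\leq n})\subseteq A^+.
\end{equation}
This is clear for $n\le1$. For $n\geq2$, it suffices to treat elements $r\in\mathcal J\cap T^+$ of degree $n$. These are spanned by elements of two kinds.

First, let $r=ar'b$, where $a,b\in T(V)$ and $r'\in W$ are homogeneous in degree and weight, and $\deg r'<n$. Then $\phi(r)=\phi(a\kappa(r')b)$ and $a\kappa(r')b\in T_{\leq n-1}$. One of $a,b,r'$ lies in $T^+$. If $r'$ does, so does $\kappa(r')$ by induction. In all cases $a\kappa(r')b\in T^+$, so $\phi(r)\in A^+$ by induction.

Second, let $r\in W\cap T^+$ have $G$-degree $g$. Write $\phi(r)=y+y'$, with $y\in A^0\cap A_{n-1}$ and $y'\in A^+\cap A_{n-1}$. Put $Z=T^+\cap T_{\leq n-1}$, so that $y'\in\phi(Z)$. Both $\Delta(Z)$ and $\Delta(r)-r\otimes1-g\otimes r$ lie in $Z\otimes T+T\otimes Z$, and $\rho\phi(Z)=0$ by induction. Therefore
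\[
(\rho\otimes\rho)\Delta(y)=(\rho\otimes\rho)\Delta(\phi(r))=y\otimes1+g\otimes y.
\]
If $y\notin A_1$, its leading term would be a skew-primitive element of $\B(U')\#kG$ of degree at least two, which is impossible. So $y$ lies in the subcoalgebra $kG\oplus(U'\#kG)$, on which $\rho$ is the identity. Thus $y$ is $(g,1)$-primitive, and
\begin{equation}\label{eq:y}
y=\lambda(r)(1-g)+v(r),\qquad v(r)\in U'_g,
\end{equation}
where $v(r)$ is the $U'$-component of $\beta(r)$. By \eqref{eq:cond}, $y=0$. This proves \eqref{eq:ind}.

It follows that $\phi(T^+)=A^+$ is a Hopf ideal meeting $kG$ trivially. By Theorem~\ref{thm:nil} it lies in $J(A)$, so $U\subseteq U_0$.

Now take $U=U_0$ and $I=\Imax(A)$. The leading terms of the elements of $I$ span a Hopf ideal $\gr I$ of $\gr A$. By Lemma~\ref{lem:first}, its components of degree zero and one are $0$ and $U_0\#kG$. So the coalgebra map $\B(U')\#kG\to\gr A/\gr I$ is injective in degrees at most one. It is then injective by \cite[Theorem~5.3.1]{Mo}, and hence $I\cap A^0=0$. Since $A^+\subseteq\phi(T^+)\subseteq I$, we obtain
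\[
A^+=\phi(T^+)=I.
\]
Thus $U_0$ generates $I$. Also $\kappa(T^+)\subseteq T^+$, which gives \eqref{eq:cond} for $U_0$.
\end{proof}

For example, if $V$ is simple, then $A^*$ satisfies (CG) if and only if $\lambda\neq0$.

\subsection{Abelian groups}

Let $G$ be abelian. Every finite-dimensional pointed Hopf algebra with group $G$ is then of the form considered above \cite{An}. Choose a basis $x_1,\ldots,x_\theta$ of $V$ with $x_i\in V_{g_i}^{\chi_i}$. We use the following result of Angiono, Kochetov and Mastnak \cite[Section~6]{AKM}: the ideal $\mathcal J$ is generated by multihomogeneous relations, none of which has the type $(g_i,\chi_i)$ of a generator. Consequently,
\begin{equation}\label{eq:AKM}
\Hom_{\YD}\bigl(\mathcal J/(V\mathcal J+\mathcal JV),\,V\bigr)=0.
\end{equation}

Let $E=V_g^\chi$, $v\in E$ and $\varphi\in E^*$, and extend $\varphi$ by zero on the other isotypic components. As in \cite{XH}, let $\delta_{v,\varphi}$ be the derivation of $T(V)$ given by $x\mapsto\varphi(x)v$ on $V$. It comes from the Lie algebra of $\mathcal G$, so it preserves $W$.

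\begin{corollary}\label{cor:abelian}
Let $A$ be any finite-dimensional pointed Hopf algebra with abelian coradical. For every isotypic component $E$ of $V$,
\[
J(A)\cap E=\{v\in E:\lambda(\delta_{v,\varphi}r)=0\text{ for all }\varphi\in E^*,\ r\in W\},
\]
and $A^*$ satisfies (CG) if and only if all these spaces vanish.

Suppose in addition that the pairs $(g_i,\chi_i)$ are distinct. Take any multihomogeneous defining relations and any multihomogeneous basis of $\B(V)$ to span $W$ and $\mathcal S$. Then $A^*$ satisfies (CG) if and only if each $x_i$ occurs in a relation $r$ with $\lambda(r)\neq0$.
\end{corollary}

\begin{proof}
If $v\in U_0$, then $\delta_{v,\varphi}W\subseteq W\cap(U_0)$, and $\lambda$ vanishes there by Theorem~\ref{thm:param}.

Conversely, let $v\neq0$ belong to the right-hand side. By complete reducibility we may shrink $W$ so that $W\cong\mathcal J/(V\mathcal J+\mathcal JV)$. Choose $\varphi$ with $\varphi(v)=1$, and put $U=kv$ and $U'=\ker\varphi$. Then $\delta_{v,\varphi}$ is multiplication by the weight. So $W\cap(U)=\delta_{v,\varphi}W$, and $\lambda$ vanishes on this space.

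Now repeat the induction for \eqref{eq:ind}. The map $r\mapsto v(r)$ in \eqref{eq:y} is $G$-equivariant and preserves $G$-degrees. It is thus a morphism in $\YD$ from a direct summand of $W$ to $V$, and it vanishes by \eqref{eq:AKM}. So the condition on $\beta$ is not needed, and $U\subseteq U_0$ as before.

If the pairs are distinct, $\mathcal G$ is the diagonal torus, which preserves all multigraded subspaces. For $E=kx_i$ and $\varphi(x_i)=1$, the derivation $\delta_{x_i,\varphi}$ multiplies each relation by its degree in $x_i$. The last assertion follows.
\end{proof}

\end{document}
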